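# Traveling waves of nonlocal wave equations from one step of the power method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erbay, Erbay and Erkip proved that $u_{tt}-Lu_{xx}=B(\pm|u|^{p-1}u)_{xx}$ has traveling waves, and that the associated minimizing sequences are compact up to translation. We give a half-page proof that uses no concentration-compactness, translation lemma, Brezis–Lieb lemma or Ekeland principle. We also give complete proofs of their stability and blow-up theorems, for every $p>1$ and including the critical speed that they left undecided.

## 1. The theorem and its earlier proofs

Functions are real valued on $\mathbb R$. Fix $p>1$ and write
$$q=p+1,\qquad f(u)=|u|^{p-1}u,\qquad \langle\xi\rangle=(1+\xi^2)^{1/2}.$$
Consider
$$u_{tt}-Lu_{xx}=B(g(u))_{xx},\qquad g=\pm f. \tag{1}$$
Here $L$ and $B$ are Fourier multipliers whose symbols are measurable, even (so that real functions are preserved), and satisfy
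$$c_1^2\langle\xi\rangle^{\rho}\le l(\xi)\le c_2^2\langle\xi\rangle^{\rho},\qquad c_3^2\langle\xi\rangle^{-r}\le b(\xi)\le c_4^2\langle\xi\rangle^{-r},$$
with $c_i>0$ and $r\ge0$. There are two regimes for the speed $c$.

| Regime | Hypotheses | $A$ | $s$ |
|---|---|---|---|
| I | $g=-f$, $\rho\ge0$, $r+\rho/2\ge1$, $c^2<c_1^2$ | $(L-c^2)B^{-1}$ | $(r+\rho)/2$ |
| II | $g=f$, $\rho\le0$, $r\ge1$, $c^2>c_2^2$ | $(c^2-L)B^{-1}$ | $r/2$ |

In regime I we have $(c_1^2-c^2)\langle\xi\rangle^\rho\le l-c^2\le c_2^2\langle\xi\rangle^\rho$. In regime II we have $c^2-c_2^2\le c^2-l\le c^2$. Thus in both regimes
$$\text{the symbol of }A\text{ is comparable to }\langle\xi\rangle^{2s},\qquad s\ge\tfrac12. \tag{2}$$
Hence $(u,h)=\int A^{1/2}u\,A^{1/2}h$ is an inner product on $H^s$, and its norm $\|\cdot\|$ is equivalent to the usual one. Since $H^s\subset L^m$ for $2\le m<\infty$,
$$\mu=\inf\{\|u\|^2:\ u\in H^s,\ \|u\|_{L^q}=1\}>0. \tag{3}$$

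**Theorem 1.** *In either regime, every minimizing sequence for (3) has a subsequence that, after translations, converges strongly in $H^s$ to a minimizer. Every minimizer $v$ belongs to $H^{2s+1}$ and satisfies $Av=\mu f(v)$. If $\phi=\mu^{1/(p-1)}v$, then $\phi(x-ct)$ is a nonzero traveling wave of (1).*

This contains the main existence result of Erbay, Erbay and Erkip [1, Theorems 3.11, 3.13, 3.15 and Remark 3.12]. They also assume that the symbols are smooth, with estimates on all derivatives. Their hypotheses in regime II imply $r\ge1$.

### Earlier proofs

The proof in [1] uses Lions' concentration-compactness lemma [2] and excludes dichotomy with a Coifman–Meyer commutator estimate. For related equations, Arnesen [3] replaced the commutator theorem by direct estimates, within the same scheme.

The simplest earlier route that I know is Lieb's [4], surveyed in [5]. A translation lemma gives a nonzero weak limit; see [6] for the fractional version. Rellich's theorem gives convergence almost everywhere. The Brezis–Lieb lemma [7] and strict subadditivity then give strong convergence; see [8, Proposition 1.1] for the Hilbert space form. The equation and the regularity are derived afterwards.

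### What is new

We replace a minimizing sequence $u_n$ by $v_n=\mu A^{-1}f(u_n)$. One application of Hölder's inequality gives
$$\|u_n-v_n\|^2\le\|u_n\|^2-\mu .$$
So the sequence is asymptotic to a sequence of approximate solutions that is bounded in $H^1$. This one observation replaces each of the tools in Lieb's route.

| Task | Lieb's route | This proof |
|---|---|---|
| Nonzero limit | Translation lemma | Center $v_n$ at its peak |
| Pointwise convergence | Rellich's theorem | Evaluate at a point |
| No loss of norm | Brezis–Lieb lemma and strict subadditivity | Test the limit equation with its solution |
| Equation and $H^{2s}$ regularity | Lagrange multiplier, then a regularity step | Obtained along the way |

For $s>1/2$ the first two tasks are easy in either approach, and the saving lies in the last two. The theorem also includes $s=1/2$, where $H^s\not\subset L^\infty$. Our proof needs no separate argument there.

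The ingredients have precedents. The map $u\mapsto A^{-1}f(u)$ is a step of the nonlinear power method. Herrmann and Matthies [9, §2.1] prove a closely related inequality and use it to obtain an Euler–Lagrange equation. Kalachev and Sadov [10] apply such a map to maximizing sequences to obtain local convergence. Both papers exclude loss of mass by a separate cutoff argument. Passing to the limit in an approximate equation is also familiar, with that equation usually supplied by Ekeland's principle, as in [11]. The contribution here is that a single step of the iteration suffices for the whole theorem.

Section 3 proves the dynamical theorems of [1] by streamlined classical arguments. There we add the critical speed $c^2=(p-1)/(p+3)$ and remove the restriction $p\ge[s]+1$ imposed in [1]. No result of [1] is used.

## 2. Proof of Theorem 1

Only (2) is needed for the statements about (3). To prove them, divide $A$ by $\mu$. We may then assume that $\mu=1$, so that
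$$\|h\|_{L^q}\le\|h\|\qquad(h\in H^s).$$
Let $\|u_n\|_{L^q}=1$ and $\|u_n\|\to1$.

**Step 1: iterate once.** Put $v_n=A^{-1}f(u_n)$. Since $u_n$ is bounded in $L^{2p}$, the sequence $f(u_n)$ is bounded in $L^2$. So $v_n$ is bounded in $H^{2s}\subset H^1$. By the definition of $v_n$ and Hölder's inequality,
$$(v_n,u_n)=\int f(u_n)u_n=1,\qquad \|v_n\|^2=\int f(u_n)v_n\le\|v_n\|_{L^q}\le\|v_n\|.$$
Thus $\|v_n\|\le1$, and
$$\|u_n-v_n\|^2=\|u_n\|^2-2+\|v_n\|^2\le\|u_n\|^2-1\longrightarrow0. \tag{4}$$

**Step 2: center at the peak.** Functions in $H^1$ are continuous and vanish at infinity. Translate $u_n$, and with it $v_n$, so that $|v_n(0)|=\|v_n\|_{L^\infty}$. By (4),
$$1+o(1)=\int|v_n|^q\le|v_n(0)|^{p-1}\|v_n\|_{L^2}^2\le C|v_n(0)|^{p-1}.$$
Pass to a subsequence with $v_n\rightharpoonup v$ in $H^{2s}$. Point evaluations are uniformly bounded linear functionals on this space. Hence $v_n\to v$ pointwise and boundedly, and $v(0)\ne0$.

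**Step 3: pass to the limit in the equation.** By the mean value theorem, Hölder's inequality and (4),
$$\|Av_n-f(v_n)\|_{L^2}=\|f(u_n)-f(v_n)\|_{L^2}\le C\|u_n-v_n\|_{L^{2p}}\longrightarrow0 .$$
Now $Av_n\rightharpoonup Av$ in $L^2$, while $f(v_n)\to f(v)$ in distributions by dominated convergence. So $Av=f(v)$. Testing with $v$ gives
$$\|v\|^2=\|v\|_{L^q}^q\le\|v\|^q .$$
Since $v\ne0$ and $q>2$, it follows that $\|v\|\ge1\ge\|v_n\|$. Therefore the weak convergence $v_n\rightharpoonup v$ in $H^s$ is strong. By (4), $u_n\to v$ in $H^s$, and $v$ is a minimizer.

**The remaining assertions.** If $v$ is any minimizer, (4) with $u_n=v$ gives $v=A^{-1}f(v)\in H^1$. Then $f(v)\in H^1$, so $v\in H^{2s+1}$.

For the original $A$ the equation reads $Av=\mu f(v)$, or $A\phi=f(\phi)$. In both regimes this is $(L-c^2)B^{-1}\phi+g(\phi)=0$. Applying $B\partial_x^2$ shows that $\phi(x-ct)$ solves (1). ∎

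## 3. Stability and blow-up

### 3.1 Setting and statement

From now on we work in regime I and write (1) as the system
$$u_t=w_x,\qquad w_t=Lu_x-Bf(u)_x \tag{5}$$
for $U=(u,w)$ in $X=H^s\times H^{r/2}$. Let $\langle u,w\rangle_B=\int B^{-1/2}u\,B^{-1/2}w$, with norm $\|\cdot\|_B$. Put
$$N_c(u)=\|L^{1/2}u\|_B^2-c^2\|u\|_B^2,\qquad Q(u)=\int|u|^q .$$
Thus $N_c(u)$ is the quantity $\|u\|^2$ of Section 1. The energy and momentum are
$$E=\tfrac12\|w\|_B^2+\tfrac12N_0(u)-\tfrac1qQ(u),\qquad M=\langle u,w\rangle_B .$$
Completing the square gives
$$S_c:=E+cM=\tfrac12\|w+cu\|_B^2+\tfrac12N_c(u)-\tfrac1qQ(u). \tag{6}$$

Write $\mu(c)$ for the infimum (3), and set
$$k(c)=\mu(c)^{q/(q-2)},\qquad d(c)=\frac{q-2}{2q}\,k(c).$$
This is the function $d$ of [1]. By homogeneity, (3) says that
$$N_c(u)\ge k(c)\bigl(Q(u)/k(c)\bigr)^{2/q}. \tag{7}$$
Let $\mathcal G_c$ be the set of pairs $\Phi=(\phi,-c\phi)$, with $\phi$ a rescaled minimizer as in Theorem 1. It is nonempty, bounded and translation invariant. Its elements satisfy
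$$N_c(\phi)=Q(\phi)=k(c),\qquad S_c(\Phi)=d(c).$$
The paper [1] calls $\mathcal G_c$ the set of traveling waves of speed $c$, and identifies its elements with these rescaled minimizers just before its Lemma 4.2.

We have $s>1/2$ unless $(\rho,r)=(0,1)$. Put $\sigma=s$ if $s>1/2$, and fix any $\sigma\in(1/2,1]$ otherwise. Let $Y=H^\sigma\times H^{\sigma-\rho/2}$, so that $Y=X$ unless $(\rho,r)=(0,1)$.

**Proposition 2.** *For every $U_0\in Y$, (5) has a unique maximal solution $U\in C([0,T^*);Y)$ with $U(0)=U_0$. It conserves $E$ and $M$. If $T^*<\infty$, then $\|U(t)\|_Y\to\infty$ as $t\uparrow T^*$.*

This is known for sufficiently smooth $f$ [12, 13]. The appendix proves it for all $p>1$.

**Theorem 3.**

(a) *Suppose that $d$ is differentiable and strictly convex in a neighborhood of $c$. For every $\varepsilon>0$ there is $\delta>0$ such that, for $U_0\in Y$,*
$$\operatorname{dist}_X(U_0,\mathcal G_c)<\delta\quad\Longrightarrow\quad\sup_{0\le t<T^*}\operatorname{dist}_X(U(t),\mathcal G_c)<\varepsilon .$$
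*If $(\rho,r)\ne(0,1)$, these solutions are global, so $\mathcal G_c$ is orbitally stable.*

(b) *Suppose that $c=0$, or that $L=I$ and $c^2\le\frac{p-1}{p+3}$. Then every $\Phi\in\mathcal G_c$ is a limit in $X$ of data whose solutions blow up in finite time.*

(c) *If $L=I$, $r>1$ and $c^2<1$, then $\mathcal G_c$ is orbitally stable if and only if $c^2>\frac{p-1}{p+3}$.*

This contains [1, Theorems 4.4, 4.8, 5.1 and Remark 4.5].

The proofs of (a) and (b) use the same potential-well barrier, an idea of Payne and Sattinger [14]. For any speed $z$ with $z^2<c_1^2$,
$$S_z(U_0)<d(z)\quad\Longrightarrow\quad Q(u(t))-k(z)\text{ never vanishes, and so keeps its sign.} \tag{8}$$
Indeed, if $Q(u(t))=k(z)$, then (6) and (7) give $S_z(U(t))\ge(\frac12-\frac1q)k(z)=d(z)$. This contradicts the conservation of $S_z$.

### 3.2 Proof of (a)

Following Shatah [15], we use the barriers at two neighboring speeds.

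Let $\Phi=(\phi,-c\phi)\in\mathcal G_c$. Using $\phi/\|\phi\|_{L^q}$ as a trial function for $\mu(z)$ gives
$$d(z)\le d(c)\left(1-\frac{(z^2-c^2)\|\phi\|_B^2}{k(c)}\right)^{q/(q-2)},$$
with equality at $z=c$. The two sides therefore have the same derivative at $c$:
$$d'(c)=-c\|\phi\|_B^2=M(\Phi).$$
If $c=0$, the inequality would give $d$ an interior maximum, contrary to strict convexity. So $c\ne0$ and $d'(c)\ne0$.

It follows that, for small $h>0$, the number $k(c)$ lies strictly between $k(c-h)$ and $k(c+h)$. Also, by strict convexity,
$$S_{c\pm h}(\Phi)=d(c)\pm h\,d'(c)<d(c\pm h)\qquad\text{for all }\Phi\in\mathcal G_c. \tag{9}$$

Suppose the estimate in (a) fails. Then there are solutions $U_n$ and times $t_n$ such that $\operatorname{dist}_X(U_n(0),\mathcal G_c)\to0$, while $(u_n,w_n):=U_n(t_n)$ stays a fixed positive distance from $\mathcal G_c$.

The functionals $E$, $M$ and $Q$ are uniformly continuous on bounded subsets of $X$. Hence (8) and (9) show that, for fixed small $h$ and large $n$, the number $Q(u_n)$ lies between $k(c-h)$ and $k(c+h)$. Since $h$ is arbitrary, $Q(u_n)\to k(c)$. Now (6) and conservation give
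$$\|w_n+cu_n\|_B^2+N_c(u_n)=2S_c(U_n(0))+\tfrac2qQ(u_n)\longrightarrow k(c).$$
By (7), $\liminf N_c(u_n)\ge k(c)$. Therefore $N_c(u_n)\to k(c)$ and $\|w_n+cu_n\|_B\to0$.

So $u_n/\|u_n\|_{L^q}$ is a minimizing sequence. By Theorem 1, a subsequence of translates of $(u_n,w_n)$ converges in $X$ to an element of $\mathcal G_c$. This is a contradiction.

When $Y=X$, the estimate just proved bounds the solution in $Y$, so $T^*=\infty$. ∎

### 3.3 Proof of (b)

We use Levine's concavity method [16], as in [17] and [1]. Under either hypothesis there is a constant $\theta\ge0$ such that
$$\tfrac{q-2}{2}N_c(u)-2c^2\|u\|_B^2=\theta N_c(u)\qquad(u\in H^s). \tag{10}$$
If $c=0$, take $\theta=\frac{p-1}2$. If $L=I$, take $\theta=\frac{p-1}2-\frac{2c^2}{1-c^2}$. The critical speed corresponds to $\theta=0$, which the argument allows.

Define the conserved quantity
$$D(U)=\theta k(c)-2cM(U)-qS_c(U).$$
By (10), $D(\Phi)=0$. For $\lambda>1$ we have
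$$S_c(\lambda\Phi)=\Bigl(\frac{\lambda^2}2-\frac{\lambda^q}q\Bigr)k(c)<d(c),\qquad -cM(\lambda\Phi)\ge-cM(\Phi).$$
Thus $\lambda\Phi$ satisfies the three open conditions
$$S_c<d(c),\qquad Q>k(c),\qquad D>0. \tag{11}$$
Let $U_0=(u_0,w_0)$ be the Fourier truncation of $\lambda\Phi$ to $1/R\le|\xi|\le R$. Taking $\lambda$ near $1$ and then $R$ large makes $U_0$ arbitrarily close to $\Phi$ and preserves (11). Moreover $U_0\in Y$, and $u_0=\partial_x\eta_0$ with $\eta_0$ in every Sobolev space.

Suppose that the solution is global. By (8), $Q(u(t))>k(c)$ for all $t$. By (7), $N_c(u(t))>k(c)$. Put
$$\eta(t)=\eta_0+\int_0^tw(t')\,dt',\qquad H(t)=\tfrac12\|\eta(t)\|_B^2 .$$
Then $\eta_x=u$, so $\eta\in C(H^{s+1})\cap C^1(H^{r/2})$. By (5), $B^{-1}w_t\in C(H^{-s-1})$. We may therefore differentiate $H'=\langle\eta,w\rangle_B$. Using (5), (6) and (10), we get
$$\begin{aligned}
H''&=\|w\|_B^2-N_0(u)+Q(u)\\
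&=\tfrac{q+2}2\|w+cu\|_B^2+\theta N_c(u)-2cM-qS_c\\
&\ge\tfrac{q+2}2\|w+cu\|_B^2+D(U_0).
\end{aligned}$$
In particular $H(t)\to\infty$.

Since $\langle\eta,u\rangle_B=\langle\eta,\eta_x\rangle_B=0$, we have $H'=\langle\eta,w+cu\rangle_B$. The Cauchy–Schwarz inequality now gives
$$HH''\ge\tfrac{q+2}4(H')^2 .$$
So on some half-line $[t_0,\infty)$ the function $H^{-(q-2)/4}$ is positive and concave, and hence nondecreasing. But it tends to zero. This contradiction shows that $T^*<\infty$. ∎

### 3.4 Proof of (c)

For $L=I$ we have $N_c=(1-c^2)N_0$. Hence $d(c)=d(0)(1-c^2)^m$ with $m=\frac{p+1}{p-1}$, and
$$d''(c)=2m\,d(0)(1-c^2)^{m-2}\Bigl(\frac{p+3}{p-1}c^2-1\Bigr).$$
Apply (a) when $c^2>\frac{p-1}{p+3}$, and (b) otherwise. ∎

## Appendix. Proof of Proposition 2

We use Kato's device of contracting in a weaker norm [18]. Put $Z=L^2\times H^{-\rho/2}$ and $\tau=\min(\sigma,1)$. Then
$$1-\tau\le\sigma-\rho/2\le\tau+r-1. \tag{12}$$
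For $\sigma>1$ this reads $0\le r/2\le r$. For $\sigma\le1$ it follows from $2\sigma\ge r+\rho$ and $r+\rho/2\ge1$.

**Existence and uniqueness.** The linear part of (5) preserves $l|\hat u|^2+|\hat w|^2$ at each frequency. It therefore generates a bounded, strongly continuous group $W(t)$ on both $Y$ and $Z$.

Since $H^\sigma\subset L^\infty$ and $f$ is locally Lipschitz with $f(0)=0$, on bounded subsets of $H^\sigma$ we have
$$\|f(u)\|_{H^\tau}\le C,\qquad\|f(u)-f(\tilde u)\|_{L^2}\le C\|u-\tilde u\|_{L^2}. \tag{13}$$
The first bound follows from the description of $H^\tau$, $\tau\le1$, by first differences. Let $F(U)=(0,-Bf(u)_x)$. By (12), (13) and $r-1\ge-\rho/2$, on the ball of radius $R$ in $Y$,
$$\|F(U)\|_Y\le C_R,\qquad\|F(U)-F(\tilde U)\|_Z\le C_R\|U-\tilde U\|_Z .$$

The set $\{U\in C([0,T];Z):\sup_t\|U(t)\|_Y\le R\}$ is closed in $C([0,T];Z)$. For suitable $R$ and $T$, depending only on a bound for $\|U_0\|_Y$, the map
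$$U\mapsto W(t)\Bigl(U_0+\int_0^tW(-t')F(U(t'))\,dt'\Bigr)$$
is a contraction of this set. The integrand is continuous in $Z$ and bounded in $Y$. It is therefore weakly continuous and Bochner integrable in $Y$, so the fixed point lies in $C([0,T];Y)$.

Gronwall's inequality in $Z$ gives uniqueness. Since $T$ depends only on a bound for $\|U_0\|_Y$, the blow-up alternative follows.

**Conservation.** Let $P_n$ be the Fourier truncation to $|\xi|\le n$. Then $P_nU$ is $C^1$ in time with values in every Sobolev space. From (5) and $\int f(P_nu)P_nu_x=0$ we obtain
$$\frac d{dt}E(P_nU)=\int\bigl(f(u)-f(P_nu)\bigr)P_nw_x,\qquad
\frac d{dt}M(P_nU)=\int\bigl(f(u)-f(P_nu)\bigr)P_nu_x .$$
By (13), $f(u)-f(P_nu)\rightharpoonup0$ in $H^\tau$. By (12), $P_nw_x$ and $P_nu_x$ converge strongly in $H^{-\tau}$. Both right-hand sides thus tend to zero, and they are uniformly bounded on compact time intervals. Integrating in time and letting $n\to\infty$ shows that $E$ and $M$ are conserved. ∎
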